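\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jx}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exe}[theorem]{Example}
\numberwithin{equation}{section}

\title[Eternal solutions on Riemannian manifolds]{Nonexistence of eternal solutions to quasilinear parabolic equations on Riemannian manifolds: a new critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic Liouville theorems; $p$-Laplacian; volume growth; eternal solutions}
\subjclass[2020]{35B53; 35B33; 35K92; 58J35}

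\begin{document}

\begin{abstract}
We prove Liouville theorems for bounded nonnegative eternal solutions of $\partial_tu-\Delta_pu=Vu^q$ on complete manifolds, assuming only a bound on volume growth. Let $V\equiv1$, $p>2$, and let the volume grow at most like $r^\alpha$ with $\alpha>2$. Then there is no nontrivial solution for $q\le p-1+\frac p{\alpha-2}$. This exponent lies strictly between those of Fujita and Serrin, and we show that it is optimal whenever $\alpha>5-\frac3p$. In particular, there are manifolds with no positive stationary supersolution which carry a nontrivial bounded eternal solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with bounded nonnegative solutions (see Definition \ref{def}) of
\begin{equation}\label{eq}
\partial_tu-\Delta_pu=V(x)\,u^q\qquad\text{in }M\times\R .
\end{equation}
Here $M$ is a complete, connected, noncompact Riemannian manifold, $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$, $p>1$ and $q>\max\{1,p-1\}$. Solutions defined for all real times are called \emph{eternal}. They arise as limits of global solutions and of rescaled blowing up solutions, and their nonexistence is the main source of universal estimates for superlinear problems \cite{PQS}. We write $r(x)$ for the distance from a fixed point, $B_R=\{r<R\}$, and $\mu$ for the Riemannian measure.

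Let $V\equiv1$ for the moment, and suppose that
\begin{equation}\label{vol}
\mu(B_r)\le Cr^\alpha\qquad\text{for all }r\ge1 .
\end{equation}
For differential \emph{inequalities} the effect of \eqref{vol} is well understood. Extending results of Fujita \cite{Fu}, Mitidieri and Pohozaev \cite{MP} and Zhang \cite{Zh}, Mastrolia, Monticelli and Punzo \cite{MMP2} proved that $\partial_tu-\Delta_pu\ge u^q$ has no nontrivial nonnegative global solution if $q$ does not exceed the Fujita exponent $q_F$. By \cite{GK,GS,MMP1}, the same holds for $-\Delta_pu\ge u^q$ if $q$ does not exceed the Serrin exponent $q_S$. These exponents are
\[
q_F=p-1+\frac p\alpha,\qquad q_S=p-1+\frac{p(p-1)}{(\alpha-p)_+},
\]
with $q_S=\infty$ if $\alpha\le p$. Qin and Sun \cite{QS} have recently refined both results to integral tests.

For eternal solutions of the \emph{equation}, these results give nonexistence only for $q\le q_F$. When $p=2$ one can go further on special manifolds. In $\R^n$ this was done by Bidaut-V\'eron \cite{BV} and by Quittner \cite{Q1,Q2}, who reached the Sobolev exponent. Wu and Zhou \cite{WZ} obtained the same range under nonnegative Ricci curvature. Their proofs rely on scaling or on Bochner's formula, and neither is available under \eqref{vol} alone. The results in \cite{Q2,WZ} support the expectation that the parabolic Liouville theorem holds exactly when the elliptic one does.

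Under \eqref{vol}, this would make $q_S$ the critical exponent. We show that this is correct for $p\le2$ and false for $p>2$, where the relevant exponent is
\[
q_*=p-1+\frac p{(\alpha-2)_+}.
\]
If $p>2$ and $\alpha>2$, then $q_F<q_*<q_S$. For instance, $p=3$ and $\alpha=5$ give $q_F=13/5$, $q_*=3$ and $q_S=5$.

\subsection{Main results}
We assume that the potential satisfies
\[
C^{-1}(1+r(x))^{-a}\le V(x)\le C\qquad\text{for some }0\le a<p,
\]
and we set
\[
\sigma:=\frac{p-a}{q-p+1},\qquad \beta:=a+\sigma(q-1)=p+\sigma(p-2).
\]
Note that $\beta-2=(p-2)(1+\sigma)$. For $a=0$, the conditions $q\le q_F$, $q\le q_*$ and $q\le q_S$ read $\alpha\le\sigma$, $\alpha\le\sigma+2$ and $\alpha\le\sigma+\beta$, respectively. We use one of the following hypotheses.

\smallskip
\textbf{HP1.} $p>2$ and $\displaystyle\int_1^\infty\frac{r^{\sigma+1}}{\mu(B_r)}\,dr=\infty$.

\smallskip
\textbf{HP2.} $p\le2$ and $\mu(B_r)=o\big(r^{\sigma+\beta}\mathcal L(r)^{\frac{p-1}{q-p+1}}\big)$ as $r\to\infty$, where $\mathcal L(r)=\log\log r$ if $p=2$ and $\mathcal L(r)=\log r$ if $p<2$.

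\begin{theorem}\label{t1}
Under {\bf HP1}, every bounded nonnegative solution of \eqref{eq} vanishes identically.
\end{theorem}

\begin{theorem}\label{t2}
Under {\bf HP2}, every bounded nonnegative solution of \eqref{eq} vanishes identically.
\end{theorem}

\begin{theorem}\label{t3}
Let $V\equiv1$, $p>2$, $\alpha>5-\frac3p$ and $q>q_*$. There is a smooth complete three-dimensional manifold satisfying \eqref{vol} on which \eqref{eq} has a nontrivial bounded nonnegative solution.
\end{theorem}

Here is the heuristic reason for the number $\sigma+2$. Equation \eqref{eq} is a gradient flow, so the energy dissipated by an eternal solution has to be brought in from infinity. Carrying a unit of energy over a distance $R$ with bounded dissipation takes a time of order $R^2$. During that time the reaction produces a mass of order $R^2$. On the other hand, a mass much larger than $R^{-\sigma}\mu(B_R)$ in $B_R$ leads to blow-up. The solution in Theorem \ref{t3} is a bump which drifts along a thin channel and sheds its mass into an adjacent reservoir.

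Balancing energy flux against dissipation is an idea of Gallay and Slijep\v cevi\'c \cite{GaS1,GaS2}, who used it for extended gradient systems in dimension at most two. Combining energy with estimates for supersolutions goes back to \cite{Q1}. Lemma \ref{l1} and the summation of negative powers in Section \ref{s3} are variants of arguments in \cite{QS}. For $p>2$ the energy flux is not controlled by the energy and the dissipation alone. Lemma \ref{l2} removes this obstacle without any bound on $\nabla u$. The proof of Theorem \ref{t3} uses the potential well of Payne and Sattinger \cite{PS} and a Pohozaev type identity.

\subsection{Applications}
Theorems \ref{t1} and \ref{t3} identify the critical exponent. The range of $\alpha$ below contains every $\alpha\ge5$, whatever the value of $p>2$.

\begin{cor}\label{c1}
Let $V\equiv1$, $p>2$ and $\alpha>5-\frac3p$.
\begin{itemize}
\item[i)] Zero is the only bounded nonnegative solution of \eqref{eq} on every complete manifold satisfying \eqref{vol} if and only if $q\le p-1+\frac p{\alpha-2}$.
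\item[ii)] If $q_*<q\le q_S$, there is a complete manifold satisfying \eqref{vol} on which $-\Delta_pu\ge u^q$ has no nontrivial nonnegative solution, while \eqref{eq} has a nontrivial bounded nonnegative one.
\end{itemize}
\end{cor}

For $q>q_F$ the Cauchy problem considered in \cite{MMP2} may have global solutions. The next result describes the bounded ones.

\begin{cor}\label{c2}
Assume {\bf HP1} or {\bf HP2}. Every bounded nonnegative solution of $\partial_tu-\Delta_pu=Vu^q$ in $M\times(0,\infty)$ tends to $0$ in $L^2_{loc}(M)$ as $t\to\infty$.
\end{cor}

\begin{rem}
For $V\equiv1$ and $p\le2$ the power of $r$ in {\bf HP2} is optimal, and for $p<2$ so is the power of the logarithm; see Example \ref{ex}. We do not prove that the factor $\log\log r$ is optimal for $p=2$, nor that $q_*$ is optimal for $2<\alpha\le5-\frac3p$. Optimality always refers to the class of all manifolds with the given volume growth, and not to an individual manifold such as $\R^n$.
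\end{rem}

Section \ref{s2} contains the local estimates. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}, Theorem \ref{t3} in Section \ref{s4}, and the corollaries in Section \ref{s5}.

\section{Auxiliary results}\label{s2}

\begin{defi}\label{def}
A bounded function $u\ge0$ on the product of $M$ with an open time interval is a \emph{solution} if $\nabla u\in L^p_{loc}$, $u_t\in L^2_{loc}$ and
\[
\iint\big(u_t\phi+|\nabla u|^{p-2}\langle\nabla u,\nabla\phi\rangle\big)=\iint Vu^q\phi
\]
for every bounded, compactly supported $\phi$ with $\nabla\phi\in L^p$.
\end{defi}

In Sections \ref{s2} and \ref{s3}, double integrals are taken with respect to $d\mu\,dt$, and constants may depend on $\sup u$. A \emph{cutoff} is a compactly supported Lipschitz function of $(x,t)$ with values in $[0,1]$. We fix $s\ge\max\{p+2,\frac q{q-1}\}$ such that $q(1-p/s)>p-1$.

\begin{lemma}\label{l1}
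Let $R\ge1$, and let $\psi$ be a cutoff vanishing outside $B_{2R}\times(-T,T)$, with $|\nabla\psi|\le R^{-1}$ and $|\psi_t|\le R^{-\beta}$. Put $\theta=\min\{1,p-1\}/q$ and
\[
b=T\mu(B_{2R})R^{-\sigma-\beta},\qquad I=\iint Vu^q\psi^s,\qquad I'=\iint_{\{\psi<1\}}Vu^q\psi^s .
\]
Then every solution satisfies
\[
I\le Cb^{1-\theta}(I')^\theta,\qquad I+\iint|\nabla u|^p\psi^s\le Cb .
\]
\end{lemma}

\begin{proof}
Let $Y=s\iint(u|\psi_t|+|\nabla u|^{p-1}|\nabla\psi|)\psi^{s-1}$. Testing with $\psi^s$ and with $\min\{u,k\}\psi^s$, we get
\begin{equation}\label{trunc}
I\le Y,\qquad\iint_{\{u<k\}}|\nabla u|^p\psi^s\le k(I+Y)\le2kY\quad\text{for all }k>0 .
\end{equation}
Let $N=2T\mu(B_{2R})$, and define $k_0$ by $k_0^qN=\iint_{\{\psi<1\}}u^q\psi^s$. Since $\sigma+\beta=a+\sigma q$, we have $k_0\le CR^{-\sigma}(I'/b)^{1/q}$. If $k_0=0$ then $Y=0$, and there is nothing to prove.

Otherwise put $k_j=2^jk_0$. Split $\{0<\psi<1\}$ into the set $S_0$ where $u<k_0$ and the sets $S_j$, $j\ge1$, where $k_{j-1}\le u<k_j$. The inequalities of H\"older and Chebyshev give $\iint_{S_j}\psi^{s-p}\le CN2^{-jq(1-p/s)}$. By \eqref{trunc} and the choice of $s$,
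\[
\iint|\nabla u|^{p-1}|\nabla\psi|\psi^{s-1}\le\frac1R\sum_{j\ge0}(2k_jY)^{1-\frac1p}\Big(\iint_{S_j}\psi^{s-p}\Big)^{\frac1p}\le\frac CR(k_0Y)^{1-\frac1p}N^{\frac1p}.
\]
H\"older's inequality also gives $\iint u|\psi_t|\psi^{s-1}\le R^{-\beta}k_0N$. Using $p+\sigma(p-1)=\sigma+\beta$, we obtain
\[
I'\le I\le Y\le CN\big(R^{-\beta}k_0+R^{-p}k_0^{p-1}\big)\le Cb\Big[(I'/b)^{\frac1q}+(I'/b)^{\frac{p-1}q}\Big].
\]
Both exponents are less than $1$, so $I'\le Cb$. Hence $Y\le Cb\,(I'/b)^\theta\le Cb$. The gradient bound follows from \eqref{trunc} with $k>\sup u$.
\end{proof}

\begin{lemma}\label{l2}
Let $p>2$, let $u,\tilde u$ be solutions, and let $\zeta$ be a cutoff with $|\nabla\zeta|,|\zeta_t|\le2$. Then, for $\ell>p$,
\[
\iint|\nabla u|^p(u-\tilde u)^2\zeta^\ell\le C\iint(u-\tilde u)^2\zeta^{\ell-p}.
\]
\end{lemma}

\begin{proof}
Put $z=u-\tilde u$, $G=|\nabla u|+|\nabla\tilde u|$, $J=|\nabla u|^{p-2}\nabla u$ and $\tilde J=|\nabla\tilde u|^{p-2}\nabla\tilde u$. We use the elementary inequalities
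\[
\langle J-\tilde J,\nabla z\rangle\ge cG^{p-2}|\nabla z|^2,\quad|J-\tilde J|\le CG^{p-2}|\nabla z|,\quad G^p\le C\big(|\nabla u|^p+G^{p-2}|\nabla z|^2\big).
\]
Let $K\ge1$. Test the difference of the two equations with $2z(K+u^2)\zeta^\ell$, test the equation for $u$ with $2z^2u\zeta^\ell$, and add.

The time derivatives combine to $\zeta^\ell\partial_t[z^2(K+u^2)]$. After an integration by parts, this term and the reaction terms are bounded by $C_K\iint z^2\zeta^{\ell-1}$. The remaining terms in which $\zeta$ is not differentiated are $\zeta^\ell$ times
\[
2(K+u^2)\langle J-\tilde J,\nabla z\rangle+4zu\langle J-\tilde J,\nabla u\rangle+4zu\langle J,\nabla z\rangle+2z^2|\nabla u|^p .
\]
The two middle terms are bounded by $C|z|G^{p-1}|\nabla z|$. Since $z$ is bounded, Young's inequality shows that for a large fixed $K$ the whole sum is at least $c(z^2G^p+G^{p-2}|\nabla z|^2)$.

The terms containing $\nabla\zeta$ are bounded by $C(|z|G^{p-2}|\nabla z|+z^2G^{p-1})\zeta^{\ell-1}$. They can be absorbed at the cost of $Cz^2G^{p-2}\zeta^{\ell-2}$. This in turn is absorbed by means of $G^{p-2}\zeta^{\ell-2}\le\eps G^p\zeta^\ell+C_\eps\zeta^{\ell-p}$.
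\end{proof}

\begin{lemma}\label{l3}
Let $\psi,\tilde\psi$ be cutoffs with first derivatives bounded by $1$, such that $\psi=1$ wherever $\tilde\psi>0$. Suppose that $|\nabla\psi|\le R^{-1}$ and $|\psi_t|\le T^{-1}$. Put $Q=\{\psi>0\}$, $D=\iint u_t^2\psi^s$ and $\tilde D=\iint u_t^2\tilde\psi^s$. Then every solution satisfies
\[
D\le\frac CT\iint_Q\big(|\nabla u|^p+Vu^q\big)+\frac CR\Big(\iint_Q|\nabla u|^{\min\{p,2p-2\}}\Big)^{1/2}(D-\tilde D)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $h>0$ let $\delta_hu=(u(t)-u(t-h))/h$, so that $\delta_hu\to u_t$ in $L^2_{loc}$ as $h\to0$. We test with $\psi^s\delta_hu$. By convexity, $|\nabla u|^{p-2}\langle\nabla u,\nabla\delta_hu\rangle\ge\frac1p\delta_h|\nabla u|^p$. Therefore
\[
D\le\iint\Big(\frac{|\nabla u|^p}p-\frac{Vu^{q+1}}{q+1}\Big)\partial_t\psi^s+\frac sR\limsup_{h\to0}\iint|\nabla u|^{p-1}|\delta_hu|\,\zeta^{s-1},
\]
where $\zeta=\psi(1-\tilde\psi)$. Here we used that $\zeta=\psi$ a.e. where $\nabla\psi\ne0$. Note also that $\zeta^s\le\psi^s-\tilde\psi^s$.

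If $p\le2$, the Cauchy--Schwarz inequality concludes the proof. If $p>2$, we bound the last integral by
\[
\Big(\iint_Q|\nabla u|^p\Big)^{1/2}\Big(\iint(1+|\nabla u|^p)(\delta_hu)^2\zeta^{2s-2}\Big)^{1/2}.
\]
Apply Lemma \ref{l2} with $\tilde u(t)=u(t-h)$ and $\ell=2s-2\ge s+p$. It shows that the second integral is at most $C\iint(\delta_hu)^2\zeta^s$, whose limit is at most $C(D-\tilde D)$.
\end{proof}

\begin{lemma}\label{l4}
Let $u_n$ be uniformly bounded solutions in $M\times(-T_n,T_n)$, with $T_n\to\infty$. Then a subsequence converges in $C_{loc}(\R;L^2_{loc}(M))$ to an eternal solution.
\end{lemma}

\begin{proof}
Lemma \ref{l1}, and Lemma \ref{l3} with $\tilde\psi=0$, bound $\nabla u_n$ in $L^p_{loc}$ and $\partial_tu_n$ in $L^2_{loc}$. This gives the convergence of a subsequence. Test the difference of the equations for $u_n$ and $u_k$ with $(u_n-u_k)\psi$, where $\psi$ is a cutoff. By strict monotonicity of the $p$-Laplacian, the gradients converge locally in measure. We may therefore pass to the limit in the equation.
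\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

\begin{proof}[Proof of Theorem \ref{t1}]
Here $\beta>2$. Let $R_j=2^j$ and $Q_j=B_{R_j}\times(-R_j^\beta,R_j^\beta)$. Take cutoffs $\psi_j$ equal to $1$ on $Q_j$ and to $0$ outside $Q_{j+1}$, with $|\nabla\psi_j|\le R_j^{-1}$ and $|\partial_t\psi_j|\le R_j^{-\beta}$. Set $n_j=\mu(B_{R_{j+2}})R_j^{-\sigma-2}$. Then {\bf HP1} gives $\sum1/n_j=\infty$, and Lemma \ref{l1} applied to $\psi_{j+1}$ gives
\begin{equation}\label{mass}
\iint_{Q_{j+1}}\big(|\nabla u|^p+Vu^q\big)\le Cn_jR_j^2 .
\end{equation}
By Lemma \ref{l3}, the nondecreasing sequence $D_j=\iint u_t^2\psi_j^s$ satisfies
\[
D_j\le Cn_jR_j^{2-\beta}+C\big(n_j(D_j-D_{j-1})\big)^{1/2}.
\]
Suppose that $D_{j_0}>0$. For each $j>j_0$, one of the two terms on the right is at least $D_j/2$. Hence
\[
\frac1{n_j}\le\frac C{D_{j_0}}R_j^{2-\beta}+C\Big(\frac1{D_{j-1}}-\frac1{D_j}\Big).
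\]
The right-hand side is summable, a contradiction. Thus $u$ does not depend on $t$.

Now \eqref{mass} gives $n_j^{-1}\int_{B_{R_j}}Vu^q\,d\mu\le CR_j^{2-\beta}$. Using $\sum1/n_j=\infty$ once more, we conclude that $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For large $R$ put $T=R^\beta$. Let $\rho=R(\log R)^{-1/2}$ if $p=2$. If $p<2$, let $\rho=R^{1-\eps}$, with a small $\eps>0$ fixed below. We first show that
\begin{equation}\label{small}
\iint_{B_\rho\times(-T,T)}Vu^q=o(T)\qquad\text{as }R\to\infty .
\end{equation}
Let $\rho_j=2^j\rho$, and let $J$ be the largest integer with $\rho_J\le R$, so that $J\ge c\,\mathcal L(R)$. Put $T_0=T$ and $T_{j+1}=T_j+\rho_j^\beta$; then $T_{J+1}\le CT$. For $0\le j\le J$ we apply Lemma \ref{l1}, with radius $\rho_j$, to a cutoff equal to $1$ on $B_{\rho_j}\times(-T_j,T_j)$ and to $0$ outside $B_{\rho_{j+1}}\times(-T_{j+1},T_{j+1})$.

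Denote the corresponding quantities by $I_j,I_j',b_j$, and let $\kappa=\frac{q-p+1}{p-1}$. Since $I_j'\le I_j-I_{j-1}$, the lemma gives $I_j^{\kappa+1}\le Cb_j^\kappa(I_j-I_{j-1})$ for $j\ge1$. If $I_0>0$, it follows that
\[
I_{j-1}^{-\kappa}-I_j^{-\kappa}\ge\kappa\,(I_j-I_{j-1})I_j^{-\kappa-1}\ge cb_j^{-\kappa}.
\]
Summing, we get $I_0\le CJ^{-1/\kappa}\max_jb_j$. By {\bf HP2}, $\max_jb_j=o(T\mathcal L(R)^{1/\kappa})$. This proves \eqref{small}.

Next we test with $u\psi^p$, where $\psi$ is a standard cutoff for $Q=B_{\rho/2}\times(-T/2,T/2)$ in $B_\rho\times(-T,T)$. Distinguishing the cases $u\ge\rho^{-\sigma}$ and $u<\rho^{-\sigma}$, we see that $\rho^{-p}u^p+\rho^{-\beta}u^2\le C(Vu^{q+1}+\rho^{-2\sigma-\beta})$ in $B_\rho$. Since $u$ is bounded, \eqref{small} and {\bf HP2} yield
\[
\iint_Q|\nabla u|^p\le C\iint_{B_\rho\times(-T,T)}\big(Vu^{q+1}+\rho^{-p}u^p+T^{-1}u^2\big)=o(T).
\]
Let $\psi_R$ be a standard cutoff for $B_{\rho/4}\times(-T/4,T/4)$ in $Q$, and let $D(R)=\iint u_t^2\psi_R^s$.

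If $p<2$, Lemma \ref{l3} with $\tilde\psi=0$ and H\"older's inequality give
\[
D(R)\le o(1)+C\rho^{-2}R^\beta\mu(B_\rho)^{\frac{2-p}p}.
\]
We have $\sigma+\beta<p(1+\sigma)$, and so $\beta+(\sigma+\beta)\frac{2-p}p<2$. Hence $D(R)\to0$ if $\eps$ is small, and $u_t\equiv0$.

If $p=2$, put $D_n=D(4^n)$. For $R=4^n$ we have $T/\rho^2=n\log4$. Lemma \ref{l3} with $\tilde\psi=\psi_{R/4}$ gives
\[
D_n\le o(1)+C\big(n(D_n-D_{n-1})\big)^{1/2}.
\]
If $u_t\not\equiv0$, this implies $1/n\le C(1/D_{n-1}-1/D_n)$ for all large $n$, which is impossible.

In both cases $u$ does not depend on $t$, and \eqref{small} shows that $u\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

Now $V\equiv1$, $p>2$, $\sigma=\frac p{q-p+1}$ and $\alpha>\max\{\sigma+2,5-\frac3p\}$. Fix $\gamma\in(0,\frac1{10})$ so small that
\[
\nu:=\alpha-2-6\gamma\ge\sigma,\qquad\alpha\ge5-\tfrac3p+13\gamma .
\]
Then $\nu>1+4\gamma$. Put $\eps=\gamma/(2\alpha)$. The manifold depends on a large parameter $\lambda$, which is fixed last. Unless otherwise stated, constants do not depend on $\lambda$, and $o(1)$ refers to $\lambda\to\infty$.

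\subsection{The manifold}
Let $\T=\R/\mathbb Z$ and $Z=\R\times\T$, with coordinates $(x,y)$. Set
\[
\jx x=(\lambda^2+x^2)^{1/2},\quad h(x)=\int_{-\infty}^x\jx\xi^{-1-\gamma}d\xi,\quad W(x)=\jx x^{\alpha-1},\quad\delta(x)=\jx x^{-\frac{\alpha p}{p-2}}.
\]
Note that $1\le e^h\le1+o(1)$. Let $\chi\ge0$ be smooth, supported in $[-1,1]$, with integral $1$. For $|y|\le\frac12$ define
\[
w(x,y)=e^{h(x)}+\frac{W(x)}{\delta(x)}\chi\Big(\frac y{\delta(x)}\Big),\qquad dm=w\,dx\,dy .
\]
The thin band $\Gamma=\{|y|\le2\delta(x)\}$ is the reservoir, and its complement is the channel. We write $\|\cdot\|$ for the norm of $L^2(m)$.

Let $M=Z\times\T$ with the metric $dx^2+dy^2+w^2dz^2$. This manifold is complete. It satisfies \eqref{vol}, with a constant depending on $\lambda$, because $x$ is $1$-Lipschitz and $\int_\T w\,dy\le3W$. On functions independent of $z$, the operator $\Delta_p$ acts as
\[
\mathcal Du=w^{-1}\diver\big(w|\nabla u|^{p-2}\nabla u\big).
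\]
From now on we work on $Z$.

Let $Z_j=[j,j+1]\times\T$. For a function $v$ put $a_j^p=\int_{Z_j}|\nabla v|^pdm$ and $\bar v(x)=\int v(x,\delta(x)s)\chi(s)\,ds$. Since $p>2$ and $w\ge1$, Morrey's inequality gives
\begin{equation}\label{mor}
\osc_{Z_j}v\le C_0a_j,\qquad|v-\bar v|\le C\jx j^{-\alpha}a_j\quad\text{on }Z_j\cap\Gamma .
\end{equation}
Since $|\delta'|\le1$, Jensen's inequality gives $W|\bar v'|^p\le C\int_\T|\nabla v|^pw\,dy$. In particular,
\begin{equation}\label{osc}
\osc_{Z_j\cap\Gamma}v\le CW(j)^{-1/p}a_j .
\end{equation}

Let $\Sigma=\R\times(0,1)$, and let $S>0$ be the best constant in
\[
\int_\Sigma|\nabla v|^p\ge S\Big(\int_\Sigma|v|^{q+1}\Big)^{\frac p{q+1}},\qquad v\in W^{1,p}_0(\Sigma).
\]
The function $\Psi(N)=\frac SpN^{\frac p{q+1}}-\frac N{q+1}$ has a strict maximum at $N_*=S^{\frac{q+1}{q+1-p}}$, with value $d=(\frac1p-\frac1{q+1})N_*$. We put $\Lambda=1+C_0(2N_*)^{1/p}$ and
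\[
A(u)=\int|\nabla u|^pdm,\quad N(u)=\int u^{q+1}dm,\quad E(u)=\frac{A(u)}p-\frac{N(u)}{q+1},\quad\Theta(u)=\int u^{q+1}\operatorname{sgn}x\,dm .
\]

\subsection{Estimates at a fixed time}
We call a nonnegative $u\in L^2(m)$ \emph{admissible} if $A(u)\le2N_*$, $N(u)\le2N_*$ and
\begin{equation}\label{H}
\int_{\{|x|\le R\}}(u-R^{-\nu})_+\,dm\le R^{2+5\gamma}\qquad\text{for all }R\ge\lambda .
\end{equation}

\begin{lemma}\label{la}
Let $\ell(k)=k^{-(1-\eps)/\nu}$. There is $k_0\in(0,1)$ such that, for $\lambda$ large, every admissible $u$ has the following properties.
\begin{itemize}
\item[i)] $u\le C\jx x^{-1-4\gamma}$ on $\Gamma$, and $\sup u<\Lambda$.
\item[ii)] If $k\le k_0$ and $R\ge\max\{\lambda,k^{-1/\nu}\}$, then
\[
m\big(\{u\ge2k,\ |x|\le R\}\big)\le Ck^{-p}\ell(k)^p\int_{\{k<u<2k,\ |x|\le3R\}}|\nabla u|^pdm .
\]
\item[iii)] $\int_{\{u\le\kappa\}}u^{q+1}dm\le C\kappa^{p\eps/\nu}$ for $0<\kappa<1$.
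\end{itemize}
\end{lemma}

\begin{proof}
i) Fix $x$, and put $L=\jx x$ and $r=L^{4+9\gamma-\alpha}\le L^{1/2}$. By \eqref{H} with $R=2L$, the mean of $\bar u$ over $[x,x+r]$ is at most
\[
L^{-\nu}+Cr^{-1}L^{3+5\gamma-\alpha}\le CL^{-1-4\gamma}.
\]
The oscillation of $\bar u$ on this interval is at most
\[
Cr^{1-\frac1p}L^{-\frac{\alpha-1}p}\le CL^{4-\frac3p-\alpha+9\gamma}\le CL^{-1-4\gamma}.
\]
Both claims now follow from \eqref{mor}.

ii) Let $I$ be an interval of length $\ell=\ell(k)$. We claim that $u\le k$ at some point of $\Gamma$ lying over $I$. Suppose not. Put $P=\max_I\jx x\ge\ell/2$, and apply \eqref{H} with the radius $R_1=\max\{P,(k/2)^{-1/\nu}\}$. We get $k\ell P^{\alpha-1}\le CR_1^{2+5\gamma}$. Since $\alpha>3+5\gamma$ and $\ell\le k^{-1/\nu}$, either value of $R_1$ leads to
\[
k\le C\ell^{-\alpha}k^{-\frac{2+5\gamma}\nu}=Ck^{1+\frac\gamma{2\nu}}.
\]
This is false if $k\le k_0$ and $k_0$ is small.

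Let $v=\min\{(u-k)_+,k\}$. Starting from $Z_j$ and moving away from the origin, we meet a zero of $v$ in $\Gamma$ within distance $\ell$, and $W$ increases along the way. By \eqref{osc} and \eqref{mor},
\[
\int_{Z_j}v^pdm\le CW(j)\sup_{Z_j\cap\Gamma}v^p+C\sup_{Z_j}v^p\le C\Big(\sum_{|i-j|\le\ell+2}a_i\Big)^p\le C\ell^{p-1}\sum_{|i-j|\le\ell+2}a_i^p .
\]
Summing over the cells that meet $\{|x|\le R\}$ gives ii).

iii) Since $q+1-p=p/\sigma\ge p/\nu$, we have
\begin{equation}\label{gain}
k^{q+1-p}\ell(k)^p\le k^{p\eps/\nu}\qquad\text{for }k\le1 .
\end{equation}
By ii), $\int_{\{2k\le u<4k\}}u^{q+1}dm\le Ck^{p\eps/\nu}$ for $k\le k_0$. Summing over dyadic $k$ proves iii) for $\kappa\le k_0$. For $\kappa>k_0$ it follows from $N(u)\le2N_*$.
\end{proof}

Let $u$ be admissible, fix $\kappa\in(0,1)$, and put $v=(u-\kappa)_+$. For $\lambda\ge\lambda(\kappa)$ the function $v$ vanishes on $\Gamma$, so that $v\in W^{1,p}_0(\Sigma)$. On $\{u\ge\sqrt\kappa\}$ we have $u^{q+1}-v^{q+1}\le C\sqrt\kappa\,u^{q+1}$. By Lemma \ref{la}-iii) and the definition of $S$, there is thus a function $\omega$, with $\omega(\kappa)\to0$ as $\kappa\to0$, such that
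\begin{equation}\label{sob}
N(u)-\omega(\kappa)\le N(v)\le\int u^qv\,dm\le N(u),\qquad A(v)\ge SN(u)^{\frac p{q+1}}-\omega(\kappa).
\end{equation}
In particular,
\begin{equation}\label{well}
E(u)\ge\Psi(N(u))-o(1).
\end{equation}
If $u\le\kappa$ on $\{x=0\}$, we can apply the Sobolev inequality to each half of $v$ separately. After enlarging $\omega$, this gives
\begin{equation}\label{split}
A(u)\ge2S\big(N(u)/2\big)^{\frac p{q+1}}-\omega(\kappa)\qquad\text{if }\Theta(u)=0\text{ and }u\le\kappa\text{ on }\{x=0\}.
\end{equation}

In the next two lemmas $u$ is admissible and satisfies
\[
-\mathcal Du=u^q-g,\qquad g\in L^2(m).
\]

\begin{lemma}\label{lb}
For every $\rho\in(0,N_*/2)$ there is $c_\rho>0$ with the following property for $\lambda$ large. If $\rho/2\le|N(u)-N_*|\le\rho$ and $E(u)\le d+c_\rho$, then $\|g\|\ge c_\rho$.
\end{lemma}

\begin{proof}
We test with $v=(u-\kappa)_+$. Since $u<\Lambda$ and $m(\{u>\kappa\})\le2N_*\kappa^{-q-1}$, we get from \eqref{sob}
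\[
|A(v)-N(u)|\le\omega(\kappa)+C_\kappa\|g\|.
\]
If $N(u)\le N_*-\rho/2$, then $SN(u)^{\frac p{q+1}}-N(u)\ge c\rho$. By \eqref{sob}, $c\rho\le2\omega(\kappa)+C_\kappa\|g\|$. If $N(u)\ge N_*+\rho/2$, then
\[
E(u)\ge\frac{A(v)}p-\frac{N(u)}{q+1}\ge d+c\rho-\omega(\kappa)-C_\kappa\|g\|.
\]
In both cases the claim follows by choosing first $\kappa$ and then $c_\rho$ small.
\end{proof}

The next lemma says that the slope of $h$ prevents a bump from standing still.

\begin{lemma}\label{lc}
Let $k_1>0$, and let $\lambda$ be large in terms of $k_1$. If $u(\xi,y_0)\ge k_1$, then $\|g\|\ge\jx\xi^{-1-2\gamma}$.
\end{lemma}

\begin{proof}
Put $L=\jx\xi\ge\lambda$, and suppose that $\|g\|<L^{-1-2\gamma}$.

\emph{Step 1: reduction to a Dirichlet problem.} Let $I=(\xi-L^\gamma,\xi+L^\gamma)$, $\delta_0=\frac32\delta(\xi)$ and $\Omega=I\times(\delta_0,1-\delta_0)$. On $I$ we have $\jx x=(1+o(1))L$. Hence $w=e^h$ in $\Omega$, and the horizontal sides of $\Omega$ lie in $\Gamma$. On these sides $u\le k:=CL^{-1-4\gamma}$. In the rest of the proof, integrals are over $\Omega$ with respect to $e^hdx\,dy$.

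Let $v$ minimize $\int(\frac1p|\nabla v|^p-(u^q-g)v)$ in $(u-k)_++W^{1,p}_0(\Omega)$. The functions $u$ and $u-k$ solve the same Euler equation as $v$. By comparison, $u-k\le v\le u$. Using $(u-k)_+$ as a competitor, we get $\int|\nabla v|^p\le C$. Moreover
\[
-\mathcal Dv=v_+^q+g_1,\qquad\Big(\int g_1^2\Big)^{1/2}\le\|g\|+CkL^{\gamma/2}\le CL^{-1-2\gamma}.
\]
Since $v=0$ on the horizontal sides, $\int|v|^pdy\le\int|v_y|^pdy$ for a.e. $x$.

\emph{Step 2: two places where $v$ is very small.} Define $k_2$ by $k_2^{q+1-p}=\frac14$. By \eqref{mor} and Lemma \ref{la}-i), every cell on which $\max u\ge k_2$ carries a definite amount of $A(u)$. The number of such cells is therefore bounded. So there are $n\ge cL^\gamma$ and points $x_-<\xi-2$, $x_+>\xi+2$, such that $[x_\pm-n,x_\pm+n]\subset I$ and $u<k_2$ over these intervals.

We test with $v\phi$, where $\phi=(e^{-|x-x_\pm|/4}-e^{-n/4})_+$. The Poincar\'e inequality of Step 1 gives
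\[
\int|\nabla v|^p\phi\le\frac14\int|\nabla v|^p\phi+\frac14\int|\nabla v|^p\big(\phi+e^{-n/4}\big)+\int|g_1||v|\phi .
\]
We apply Young's inequality to the last term. Since $1<\frac p{p-1}<2$, we obtain
\begin{equation}\label{gap}
\int_{\{|x-x_\pm|\le1\}}\big(|\nabla v|^p+|v|^p+v_+^{q+1}\big)\le Ce^{-n/4}+C\Big(\int g_1^2\Big)^{\frac p{2(p-1)}}\le CL^{-1-2\gamma}.
\end{equation}

\emph{Step 3: two identities.} Let $\zeta(x)$ be smooth, with $0\le\zeta\le1$ and $|\zeta'|\le2$, equal to $1$ on $[x_-,x_+]$ and to $0$ outside $[x_--1,x_++1]$. The functions $v(x+s\zeta(x),y)$ are competitors for $v$. Differentiating at $s=0$, which is allowed since $v_x\in L^2(\Omega)$, we find
\[
\int\zeta h'e=\int\zeta'\big(|\nabla v|^{p-2}v_x^2-e\big)-\int g_1\zeta v_x,\qquad e:=\frac{|\nabla v|^p}p-\frac{v_+^{q+1}}{q+1}.
\]
By \eqref{gap} and the bound $\int v_x^2\le CL^\gamma$, the right-hand side is $O(L^{-1-3\gamma/2})$. Since $h'=(1+o(1))L^{-1-\gamma}$ on $I$ and $\int|e|\le C$, we conclude that $\int\zeta e=o(1)$.

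Testing with $\zeta v$ and using \eqref{gap} again, we also get $\int\zeta(|\nabla v|^p-v_+^{q+1})=o(1)$. As $q+1>p$, the two relations imply $\int\zeta|\nabla v|^p=o(1)$.

However, $(\xi,y_0)\in\Omega$ by Lemma \ref{la}-i), $v(\xi,y_0)\ge k_1/2$, and $v$ vanishes on the horizontal sides. This contradicts Morrey's inequality.
\end{proof}

\subsection{The flow}
Let $f(u)=\min\{u_+,\Lambda\}^q$, and let $F$ be its primitive with $F(0)=0$. The functional $A/p$ is convex and lower semicontinuous on $L^2(m)$, and $f$ is Lipschitz. We use the following facts from \cite[Chapter III]{Br}. For $u_0\in L^2(m)$ with $A(u_0)<\infty$, the problem
\[
u_t=\mathcal Du+f(u),\qquad u(0)=u_0,
\]
has a unique solution with $u_t\in L^2(0,T;L^2(m))$ for all $T$. It depends continuously on $u_0$ in $C([0,T];L^2(m))$. Moreover,
\begin{equation}\label{en}
E(t):=\frac{A(u(t))}p-\int F(u(t))\,dm=E(0)-\int_0^t\|u_t\|^2dt .
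\end{equation}
By Morrey's inequality, $t\mapsto u(t)$ is also continuous with values in $L^\infty$. As long as $u\le\Lambda$, we have $f(u)=u^q$ and $E(t)=E(u(t))$.

We take $u_0=\theta\varphi(x-x_0,y)$, where $0\le\varphi\in C_c^\infty(\Sigma)$ is chosen below, $x_0\in\R$ and $0<\theta\le2$. For $\lambda$ large, $u_0$ vanishes on $\Gamma$. Testing with the negative part of $u$ shows that $u\ge0$. Testing with $ue^{\min\{|x-x_0|,n\}}$, using $p>2$ and $q>1$, and letting $n\to\infty$, we get
\begin{equation}\label{exp}
\int u(t)^2e^{|x-x_0|}dm\le Ce^{Ct}.
\end{equation}
Here $C$ depends only on $\varphi$ and on the supremum of $u$ up to time $t$. In particular, $\int u\,dm$ is locally bounded in time.

\begin{lemma}\label{ld}
There is $k_1>0$, independent of $\varphi$, such that the following holds for $\lambda$ large. If $u(t)$ is admissible for $0\le t\le t_1$ and $\int_0^{t_1}\|u_t\|^2dt\le1$, then on $[0,t_1]$ inequality \eqref{H} holds with its right-hand side halved.
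\end{lemma}

\begin{proof}
All levels $k,k',k_1$ in this proof are powers of $2$, and $k_1\le k_0$. Put
\[
\mathcal G(k,R)=\frac1k\int_0^{t_1}\!\!\int_{\{k<u<2k,\ |x|\le R\}}|\nabla u|^pdm\,dt,\qquad\mathcal Y=\sup R^{-2-4\gamma}\mathcal G(k,R).
\]
The supremum is over $k\le k_1$ and $R\ge\max\{\lambda,k^{-1/\nu}\}$. Let $T_k(u)=\min\{(u-k)_+,k\}/k$. Testing with $T_k(u)$ gives $\mathcal G(k,R)\le\int u_0\,dm+\int_0^{t_1}\!\int u^qdm\,dt$. Hence $\mathcal Y<\infty$.

Fix $k,R$ as above. We test with $T_k(u)\zeta(x)$, where $\zeta=\min\{1,(2-|x|/R)_+\}$. It follows that both $\mathcal G(k,R)$ and $\sup_{t\le t_1}\int_{\{|x|\le R\}}(u-2k)_+dm$ are bounded by
\begin{equation}\label{rhs}
\int u_0\,dm+\int_0^{t_1}\!\!\int_{\{u>k,\ |x|\le2R\}}\Big(u^q+\frac{|\nabla u|^{p-1}}R\Big)dm\,dt .
\end{equation}
We split the last integral according to the size of $u$.

Let $k\le k'\le k_1$. Lemma \ref{la}-ii), with level $k'/2$ and radius $2^{1+1/\nu}R$, gives
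\[
\int_0^{t_1}m\big(\{u\ge k',\ |x|\le2R\}\big)dt\le C(k')^{1-p}\ell(k')^p\,\mathcal YR^{2+4\gamma}.
\]
By H\"older's inequality, the set $\{k'<u\le2k'\}$ contributes to \eqref{rhs} at most
\[
C\Big((k')^{q+1-p}\ell(k')^p+\frac{\ell(k')}R\Big)\mathcal YR^{2+4\gamma}\le C(k')^{\eps/\nu}\mathcal YR^{2+4\gamma}.
\]
Here we used \eqref{gain} and $R\ge(k')^{-1/\nu}$. The constant does not depend on $k_1$ or $\varphi$. We fix $k_1$ so small that the sum over $k'$ is at most $\frac12\mathcal YR^{2+4\gamma}$.

At each time, the set $\{u>2k_1,\ |x|\le2R\}$ has bounded measure, so its contribution to the inner integral is bounded. By Lemma \ref{lc} with $g=u_t$, this set is empty unless $\|u_t\|\ge(3R)^{-1-2\gamma}$. The times at which this happens have measure at most $(3R)^{2+4\gamma}$.

Thus \eqref{rhs} is at most $(C+\frac12\mathcal Y)R^{2+4\gamma}$. We deduce first that $\mathcal Y\le2C$, and then that
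\[
\int_{\{|x|\le R\}}(u-2k)_+dm\le2CR^{2+4\gamma}.
\]
Given $R\ge\lambda$, apply this with $R^{-\nu}/4<k\le R^{-\nu}/2$ and with the radius $4^{1/\nu}R$. The left-hand side of \eqref{H} is then at most $C'R^{2+4\gamma}$, and this is at most $\frac12R^{2+5\gamma}$ for $\lambda$ large.
\end{proof}

\subsection{Conclusion of the proof}
\emph{Step 1: choice of the constants.} Since $2S(N_*/2)^{\frac p{q+1}}=2^{1-\frac p{q+1}}N_*>N_*$, we can fix $\rho\in(0,N_*/2)$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{choice}
N_*+2\rho<2S\Big(\frac{N_*-\rho}2\Big)^{\frac p{q+1}}-\omega(\kappa).
\end{equation}
Next we fix $\eta>0$, small in terms of $\rho$. In particular we require $3\eta\le1$, $p\eta\le\rho$, $\eta\le c_\rho$ and $\Psi(N_*\pm\rho/3)<d-2\eta$.

Choose $\varphi$ with $\int_\Sigma\varphi^{q+1}=N_*$ and with $\int_\Sigma|\nabla\varphi|^p$ close to its infimum, which equals $N_*$. Define $\theta_\pm$ by $\theta_\pm^{q+1}N_*=N_*\pm\rho/3$. If $\varphi$ is close enough to optimal and $\lambda$ is large, then for all $x_0\in\R$ and $\theta\in[\theta_-,\theta_+]$ the datum $u_0$ is admissible, and
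\[
E(0)\le\Psi(\theta^{q+1}N_*)+\eta\le d+\eta,\qquad|N(u_0)-N_*|<\rho/2 .
\]
Moreover $\pm(N(u_0)-N_*)>0$ for $\theta=\theta_\pm$. We now fix $\lambda$ so large that these statements and all the preceding ones apply.

\emph{Step 2: a priori bounds.} Let $\tau'\in[0,\infty]$ be the first time at which $E(t)\le d-2\eta$. We claim that, up to time $\tau'$, the function $u(t)$ is admissible and
\begin{equation}\label{apr}
|N(u(t))-N_*|<\rho,\qquad A(u(t))\le N_*+2\rho .
\end{equation}
Suppose that $u(t)$ is admissible and $|N-N_*|\le\rho$ on $[0,t_1]$, where $t_1\le\tau'$. By \eqref{en}, $\int_0^{t_1}\|u_t\|^2dt\le3\eta$. Since $u<\Lambda$, we have $|\frac d{dt}N|\le C\|u_t\|$. By Lemma \ref{lb}, this is at most $Cc_\rho^{-1}\|u_t\|^2$ whenever $|N-N_*|\ge\rho/2$.

If $|N-N_*|$ reached the value $\rho$, we would therefore have $\rho/2\le3C\eta/c_\rho$. This is false for $\eta$ small. Furthermore,
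\[
A=pE+\frac p{q+1}N\le N_*+p\eta+\rho<2N_*,
\]
and Lemma \ref{ld} improves \eqref{H}.

All the conditions thus hold strictly at $t_1$, and so they persist slightly beyond $t_1$. For \eqref{H} with large $R$, this follows from the local boundedness of $\int u\,dm$. The claim is proved.

\emph{Step 3: a stopping time.} Let $\tau\le\tau'$ be the first time at which $E(t)\le d-\eta$. For fixed $t$, the value $E(t)$ is continuous in $(x_0,\theta)$. Indeed, it is lower semicontinuous by its definition, and upper semicontinuous by \eqref{en}.

By \eqref{apr} and Lemma \ref{la}-iii), $\sup u(t)$ is bounded below by a constant depending only on $p,q,\alpha,\gamma$, up to time $\tau'$. Lemma \ref{lc} then shows that $E$ is strictly decreasing on $[0,\tau']$. Consequently $\min\{\tau,T\}$ is continuous in $(x_0,\theta)$ for every $T>0$.

\emph{Step 4: shooting.} Fix $T>0$. On the rectangle $[-X,X]\times[\theta_-,\theta_+]$ consider the continuous functions
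\[
F_1=\Theta\big(u(\min\{\tau,T\})\big),\qquad F_2=N\big(u(\min\{\tau,2T\})\big)-N_* .
\]
For $\theta=\theta_\pm$ we have $\tau=0$, and so $\pm F_2>0$. If $X$ is large in terms of $T$, then \eqref{exp} and \eqref{apr} give $\pm F_1>0$ for $x_0=\pm X$. By the Poincar\'e--Miranda theorem, $F_1$ and $F_2$ have a common zero.

For the corresponding solution, $\tau>2T$. Otherwise $N(u(\tau))=N_*$, and \eqref{well} would give $E(\tau)\ge d-o(1)>d-\eta$. Hence $u<\Lambda$ solves $u_t=\mathcal Du+u^q$ on $[0,2T]$, and $\Theta(u(T))=0$. By \eqref{split}, \eqref{choice} and \eqref{apr},
\[
\max_yu(0,y,T)>\kappa .
\]

Finally, translate time by $T$, regard these solutions as functions on $M$, and let $T\to\infty$. By Lemma \ref{l4}, a subsequence converges to a bounded nonnegative eternal solution. At time $0$ the convergence is locally uniform, since $A\le2N_*$. The limit therefore satisfies $\max_yu(0,y,0)\ge\kappa$. This proves Theorem \ref{t3}.\qed

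\section{Proof of Corollaries \ref{c1} and \ref{c2}}\label{s5}

\begin{proof}[Proof of Corollary \ref{c1}]
If $q\le q_*$, then $\alpha\le\sigma+2$. So \eqref{vol} implies {\bf HP1}, and Theorem \ref{t1} applies. If $q>q_*$, Theorem \ref{t3} provides a nontrivial solution. This proves i).

For ii), take the manifold of Theorem \ref{t3}. The inequality $q\le q_S$ means that $\alpha\le\frac{pq}{q-p+1}$. By \cite{MMP1} (see also \cite{QS}), on a complete manifold with $\mu(B_r)\le Cr^{pq/(q-p+1)}$ for large $r$, every nonnegative weak solution of $-\Delta_pu\ge u^q$ vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Let $t_n\to\infty$. By Lemma \ref{l4}, a subsequence of $u(\cdot,t_n+\cdot)$ converges to a bounded eternal solution. This solution is zero by Theorem \ref{t1} or Theorem \ref{t2}. Hence $u(\cdot,t_n)\to0$ in $L^2_{loc}(M)$ along the subsequence. Since $t_n$ was arbitrary, the claim follows.
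\end{proof}

The last example shows that for $p\le2$ stationary solutions already account for the power of $r$ in {\bf HP2}. Models of this kind are used for the elliptic inequality in \cite{GS,QS}.

\begin{exe}\label{ex}
Let $V\equiv1$ and $b>\frac1{q-p+1}$. Choose an even positive function $U$ on $\R$, smooth and with $U'<0$ on $(0,\infty)$. We require that $(|U'|^{p-2}U')'+U^q=0$ near $0$, and that $U=x^{-\sigma}(\log x)^{-b}$ for large $x$.

Define $\Phi$ on $(0,\infty)$ by $\Phi'/\Phi=U^q|U'|^{1-p}$, with $\Phi=|U'|^{p-1}$ near $0$. The function $w=\Phi|U'|^{1-p}$ equals $1$ near $0$, so it extends to a smooth even function. Since $(w|U'|^{p-2}U')'=-wU^q$, the function $U$ is a bounded stationary solution of \eqref{eq} on $\R\times\T$ with the metric $dx^2+w^2dz^2$.

For large $x$, the ratio $\Phi'/\Phi$ is comparable to $x^{-1}(\log x)^{-b(q-p+1)}$. Hence $\Phi$ is bounded, and
\[
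\mu(B_r)\le Cr^{\sigma+\beta}(\log r)^{b(p-1)}\qquad\text{for large }r .
\]
The exponent $b(p-1)$ can be any number larger than $\frac{p-1}{q-p+1}$.
\end{exe}

\end{document}
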